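\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the large deviation principle for fully local monotone stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u^\eps$ solve
\[
du^\eps_t=A(t,u^\eps_t)\,dt+\eps B(t,u^\eps_t)\,dW_t,\qquad u^\eps_0=x\in H,
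\]
in a Gelfand triple $V\subseteq H\subseteq V^*$, where the coefficients are fully local monotone and $B$ may depend on the gradient of the solution. Pan, Shang, Zhai and Zhang proved the small noise large deviation principle for $u^\eps$ under two sets of hypotheses, by separate arguments.

We give one short proof for both. It rests on a single supermartingale estimate, which constructs the skeleton and compares it with the controlled equation. The weak continuity of the skeleton map needs no further analysis of the equation: we show that, for arbitrary Wiener functionals, it follows from this comparison. No Galerkin approximation, pseudomonotonicity, higher moment bound or variational representation is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V\subseteq H\subseteq V^*$ be a Gelfand triple. Thus $H$ is a separable Hilbert space, and $V$ is a reflexive Banach space with a continuous dense embedding in $H$; it follows that $V$ is separable. The inner product of $H$ is written $(\cdot,\cdot)$, and the duality that extends it $\langle\cdot,\cdot\rangle$. Given another separable Hilbert space $U$, we write $\|\cdot\|_{L_2}$ for the Hilbert--Schmidt norm on $L_2(U,H)$. Fix $T>0$, $x\in H$, a $U$-cylindrical Wiener process $W$, and measurable maps
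\[
A:[0,T]\times V\to V^*,\qquad B:[0,T]\times V\to L_2(U,H).
\]
We study the behaviour as $\eps\to0$ of the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
du^\eps_t=A(t,u^\eps_t)\,dt+\eps B(t,u^\eps_t)\,dW_t,\quad t\in(0,T],\qquad u^\eps_0=x.
\end{equation}

The variational theory of \eqref{spde} began with monotone coefficients \cite{P,KR} and was extended to local monotone ones in \cite{LR}. The coefficients are called fully local monotone when the constant in the monotonicity inequality may grow with the $V$-norms of both arguments. Well-posedness in that case is due to R\"ockner, Shang and Zhang \cite{RSZ}.

The large deviation principle (LDP) was obtained for monotone equations in \cite{RZ,L}, and for two-dimensional hydrodynamical models in \cite{CM}. Pan, Shang, Zhai and Zhang \cite{PSZZ} proved it in the setting of \cite{RSZ}; see \cite{KM} for L\'evy noise. Their Part A (Theorem 3.5) concerns $B$ continuous in the norm of $H$, and their Part B (Theorem 4.3) allows gradient-dependent noise. Both parts use the weak convergence method of \cite{BD}, in the form given in \cite{MSZ}, which sets three tasks. One must solve the skeleton equation, show that the controlled SPDE stays close to the skeleton, and show that the skeleton is continuous for weak convergence of the controls. In \cite{PSZZ} the first is done by Galerkin approximation with compactness and (pseudo)monotonicity, the second by moment estimates, and the third by compactness again. Later papers on related frameworks dispense with the compact embedding $V\subseteq H$, using time discretization \cite{WZZ} or maximal regularity and approximation \cite{TV}, but they keep the three tasks separate.

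Our purpose is to prove both theorems of \cite{PSZZ} by reducing the three tasks to the second.
\begin{itemize}
\item Two solutions with the same control and with noise intensities at most $\kappa$ differ by $O(\kappa)$ in probability (Proposition \ref{basic}). This is the only estimate on solutions that we need.
\item Hence the Cameron--Martin shifts of $u^\eps$ form a Cauchy family, and their limit solves the skeleton equation.
\item Weak continuity of the skeleton is automatic (Lemma \ref{auto}). For fixed $\eps$, the law of the shifted solution is continuous for weak convergence of the shift, and continuity survives a uniform limit.
\end{itemize}
The large deviation bounds then follow by a change of measure. Besides textbook stochastic calculus we use only It\^o's formula for $\|\cdot\|_H^2$. The existence of $u^\eps$, which the statement of the LDP presupposes, is taken from \cite{RSZ}, as it is in \cite{PSZZ}. No estimate or auxiliary lemma of either paper is used.

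Several ingredients are borrowed. The control in the proof of the upper bound is F\"ollmer's drift \cite{F}, which also underlies the variational representation \cite{BoD,Le}; a direct change of measure is used for an SPDE in \cite{CD} as well. Proving the Cauchy property with an exponentially weighted supermartingale follows Krylov \cite{K}, and stochastic Gronwall inequalities are applied to controlled equations in \cite{TV}. The limit is identified by Minty's device \cite{M}, with strong convergence controlling the local weights as in \cite[Lemma 4.5]{PSZZ}. Gaussian averages of shifted functionals play the role of the skeleton in the large deviations of Wiener chaos, due to Borell and Ledoux; see \cite{Led}. We do not know an earlier source for Lemma \ref{auto}, or for this construction of the skeleton.

Section 2 proves a criterion for the LDP that has a single condition. Section 3 states the main result and verifies this condition, and Section 4 gives an example. The letter $C$ stands for finite constants, not always the same, and subscripts record the parameters that matter.

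\section{Large Deviation Principle}

Let $(\mathcal E,d)$ be a Polish space. Replacing $d$ by $d\wedge1$, we assume $d\le1$.

\begin{definition}
A family $\{u^\eps\}$ of $\mathcal E$-valued random variables satisfies the LDP with rate function $I:\mathcal E\to[0,\infty]$ if the sets $\{I\le b\}$, $b<\infty$, are compact and, for all open sets $\mathcal O$ and closed sets $\mathcal C$,
\[
\liminf_{\eps\to0}\eps^2\log P(u^\eps\in\mathcal O)\ge-\inf_{\mathcal O}I,\qquad
\limsup_{\eps\to0}\eps^2\log P(u^\eps\in\mathcal C)\le-\inf_{\mathcal C}I .
\]
\end{definition}

We work on $(\Omega,\mathcal F_T,P)$, where $\{\mathcal F_t\}$ is the augmented filtration of $W$. Put $\UU=L^2([0,T],U)$ and $S_N=\{h\in\UU:\|h\|_\UU^2\le N\}$. Let $\mathcal A_N$ be the set of predictable processes with paths in $S_N$. For $h\in\mathcal A_N$ define
\[
D^h=\exp\Big(\int_0^T(h(t),dW_t)_U-\tfrac12\|h\|_\UU^2\Big),\qquad
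dP^{\eps,h}=D^{h/\eps}\,dP,\qquad
W^{\eps,h}=W-\frac1\eps\int_0^\cdot h(t)\,dt .
\]
By Girsanov's theorem, $P^{\eps,h}$ is a probability measure under which $W^{\eps,h}$ is a cylindrical Wiener process. Its expectation is written $E^{\eps,h}$.

In this section $\{u^\eps\}$ is any family of $\mathcal E$-valued random variables, and $h\mapsto Y^h$ is any map from $\UU$ to $\mathcal E$. We set
\begin{equation}\label{rate}
\Delta(\eps,h)=E^{\eps,h}\big[d(u^\eps,Y^h)\big],\qquad
I(y)=\inf\big\{\tfrac12\|h\|_\UU^2:\ h\in\UU,\ Y^h=y\big\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{lemma}\label{auto}
Suppose that $\lim_{\eps\to0}\sup_{h\in S_N}\Delta(\eps,h)=0$ for every $N$. If $h_n\to h$ weakly in $\UU$, then $Y^{h_n}\to Y^h$ in $\mathcal E$.
\end{lemma}

\begin{proof}
Choose $N$ such that $S_N$ contains $h$ and all $h_n$, and fix $\eps$. For $k,k'\in\UU$ we have $E[D^kD^{k'}]=\exp(k,k')_\UU$. So the variables $D^{h_n/\eps}$ are bounded in $L^2(P)$, and
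\[
E[D^{h_n/\eps}D^k]\to E[D^{h/\eps}D^k]\qquad\text{for every }k\in\UU.
\]
All these variables lie in the closed linear span of $\{D^k:k\in\UU\}$. Therefore $D^{h_n/\eps}\to D^{h/\eps}$ weakly in $L^2(P)$. The triangle inequality, integrated against $P^{\eps,h_n}$, gives
\[
d(Y^{h_n},Y^h)\le\Delta(\eps,h_n)+E\big[D^{h_n/\eps}\,d(u^\eps,Y^h)\big],
\]
and the last term tends to $\Delta(\eps,h)$. Hence $\limsup_n d(Y^{h_n},Y^h)\le2\sup_{k\in S_N}\Delta(\eps,k)$. Now let $\eps\to0$.
\end{proof}

\begin{theorem}\label{criterion}
Suppose that $h\mapsto Y^h$ is Borel and that
\begin{equation}\label{cond}
\lim_{\eps\to0}\ \sup_{h\in\mathcal A_N}\Delta(\eps,h)=0\qquad\text{for every }N.
\end{equation}
Then $\{u^\eps\}$ satisfies the LDP with the rate function $I$ of \eqref{rate}.
\end{theorem}

\begin{proof}
\emph{Level sets.} Balls of $\UU$ are weakly sequentially compact, so $\mathcal K_b=\{Y^h:h\in S_{2b}\}$ is compact by Lemma \ref{auto}. So is $\{I\le b\}=\bigcap_{b'>b}\mathcal K_{b'}$.

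\emph{Lower bound.} Let $h\in\UU$ with $Y^h\in\mathcal O$, and let $r>1$. By \eqref{cond}, $P^{\eps,h}(u^\eps\in\mathcal O)\to1$, while H\"older's inequality gives
\[
P^{\eps,h}(u^\eps\in\mathcal O)\le\exp\Big(\frac{(r-1)\|h\|_\UU^2}{2\eps^2}\Big)P(u^\eps\in\mathcal O)^{(r-1)/r}.
\]
Thus $\liminf\eps^2\log P(u^\eps\in\mathcal O)\ge-\frac r2\|h\|_\UU^2$. Let $r\downarrow1$ and optimize over $h$.

\emph{Upper bound.} Let $0<a<b$, and suppose that $q:=P(u^\eps\in\mathcal C)\ge e^{-a/\eps^2}$ along a sequence $\eps\to0$. It suffices to show that $\mathcal C$ meets $\mathcal K_b$, since this gives $\inf_{\mathcal C}I\le b$.

For $\eps$ in that sequence, put
\[
\xi=\frac12+\frac1{2q}\one_{\{u^\eps\in\mathcal C\}},\qquad M_t=E[\xi\,|\,\mathcal F_t].
\]
Then $M_0=1$ and $\frac12\le M_t\le e^{a/\eps^2}$. By the martingale representation theorem, $dM_t=\eps^{-1}M_t\,(k(t),dW_t)_U$ for a predictable process $k$ with paths in $\UU$. Define
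\[
\tau=T\wedge\inf\Big\{t:\int_0^t\|k(s)\|_U^2\,ds\ge2b\Big\},\qquad h=k\one_{[0,\tau]}\in\mathcal A_{2b}.
\]
Then $D^{h/\eps}=M_\tau$. On $\{\tau<T\}$ we have $\|h\|_\UU^2=2b$, and therefore
\[
a\ge\eps^2\log M_\tau=b+\eps\int_0^T(h(t),dW^{\eps,h}_t)_U .
\]
Chebyshev's inequality yields $P^{\eps,h}(\tau<T)\le2b\eps^2/(b-a)^2$. Since $M_\tau=\xi$ on $\{\tau=T\}$ and $E[\xi\one_{\{\tau<T\}}]=P^{\eps,h}(\tau<T)$, it follows that
\[
P^{\eps,h}(u^\eps\in\mathcal C)\ge E[\xi\one_{\{u^\eps\in\mathcal C\}}]-E[\xi\one_{\{\tau<T\}}]\ge\frac12-\frac{2b\eps^2}{(b-a)^2}.
\]
But $Y^h$ takes values in $\mathcal K_b$, so $\Delta(\eps,h)\ge d(\mathcal C,\mathcal K_b)\,P^{\eps,h}(u^\eps\in\mathcal C)$. By \eqref{cond}, the closed set $\mathcal C$ is at distance zero from the compact set $\mathcal K_b$. Hence the two sets meet.
\end{proof}

\begin{remark}
The criterion of \cite{MSZ}, which is Theorem 2.3 of \cite{PSZZ}, has two conditions. For deterministic controls its condition (a) is the hypothesis of Lemma \ref{auto}, and its condition (b) is the conclusion. So (b) can be deleted from that criterion.
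\end{remark}

\section{Parts A and B together}

Subsection 3.1 states one set of hypotheses that contains both parts of \cite{PSZZ}. We prove the basic estimate in Subsection 3.2, solve the skeleton equation in Subsection 3.3, and conclude in Subsection 3.4.

\subsection{Hypotheses and Main Results}

Let $\alpha\in(1,\infty)$, $\alpha'=\alpha/(\alpha-1)$, $c,\delta>0$ and $f\in L^1([0,T],\mathbb R_+)$. Let $K:\mathbb R_+\to\mathbb R_+$ be nondecreasing, and put
\[
m(t,u)=K(\|u\|_H)\big(f(t)+\|u\|_V^\alpha\big).
\]
We assume the following for a.e.\ $t$ and all $u,v,w\in V$.
\begin{itemize}
\item[\bf(C1)] (Hemicontinuity) $\lambda\mapsto\langle A(t,u+\lambda v),w\rangle$ is continuous on $\mathbb R$.
\item[\bf(C2)] (Local monotonicity)
\[
2\langle A(t,u)-A(t,v),u-v\rangle+\delta\|B(t,u)-B(t,v)\|_{L_2}^2\le[m(t,u)+m(t,v)]\,\|u-v\|_H^2 .
\]
\item[\bf(C3)] (Coercivity) $2\langle A(t,u),u\rangle+2\delta\|B(t,u)\|_{L_2}^2\le f(t)(1+\|u\|_H^2)-c\|u\|_V^\alpha$.
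\item[\bf(C4)] (Growth) $\|A(t,u)\|_{V^*}^{\alpha'}+\|B(t,u)\|_{L_2}^2\le m(t,u)$.
\end{itemize}

For a path $X$ in $\XX=C([0,T],H)\cap L^\alpha([0,T],V)$ write
\[
\mathcal N(X)=\sup_{t\le T}\|X_t\|_H^2+\int_0^T\|X_t\|_V^\alpha\,dt .
\]
Note that a bound on $\mathcal N(X)$ gives a bound on $\int_0^Tm(t,X_t)\,dt$.

For a control $h$, let $F_h(t,u)=A(t,u)+B(t,u)h(t)$. The \emph{controlled equation} with intensity $\eps\ge0$ is
\begin{equation}\label{controlled}
X_t=x+\int_0^tF_h(s,X_s)\,ds+\eps\int_0^tB(s,X_s)\,dW_s,\qquad t\in[0,T].
\end{equation}
A solution is an adapted process with paths in $\XX$ that satisfies \eqref{controlled} in $V^*$ almost surely. As usual, a progressively measurable $V$-valued version of $X$ is used inside the coefficients. The integrals exist by (C4). Taking $h=0$ gives \eqref{spde}. Taking $\eps=0$ and $h\in\UU$ gives the \emph{skeleton equation}
\begin{equation}\label{skeleton}
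Y_t=x+\int_0^tA(s,Y_s)\,ds+\int_0^tB(s,Y_s)h(s)\,ds,\qquad t\in[0,T].
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(C1)--(C4)}, and let $u^\eps$, for all small $\eps>0$, be a solution of \eqref{spde} adapted to the augmented filtration of $W$. Then:
\begin{itemize}
\item[\rm(i)] for every $h\in\UU$, equation \eqref{skeleton} has exactly one solution $Y^h\in\XX$;
\item[\rm(ii)] $\{u^\eps\}$ satisfies the LDP on $C([0,T],H)$ with rate function
\[
I(y)=\inf\Big\{\frac12\int_0^T\|h(t)\|_U^2\,dt:\ h\in L^2([0,T],U),\ Y^h=y\Big\}.
\]
\end{itemize}
\end{theorem}

Assertion (i) is proved in Subsection 3.3 and assertion (ii) in Subsection 3.4. We first check that the theorem contains those of \cite{PSZZ}. Both parts of that paper assume a compact embedding $V\subseteq H$, condition (C1), and
\begin{gather*}
2\langle A(t,u)-A(t,v),u-v\rangle+\delta_1\|B(t,u)-B(t,v)\|_{L_2}^2\le[f(t)+\rho(u)+\eta(v)]\,\|u-v\|_H^2,\\
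2\langle A(t,u),u\rangle+\delta_2\|B(t,u)\|_{L_2}^2\le f(t)(1+\|u\|_H^2)-c\|u\|_V^\alpha,
\end{gather*}
where $\rho,\eta:V\to\mathbb R$ are measurable. Below, $g\in L^1([0,T],\mathbb R_+)$ and all exponents are nonnegative.

In Part A, that is (H1)--(H5), one has $\delta_1=\delta_2=1$, the map $B(t,\cdot)$ is continuous for the norm of $H$, and
\begin{gather*}
|\rho(u)|+|\eta(u)|\le C(1+\|u\|_V^\alpha)(1+\|u\|_H^\gamma),\qquad
\|B(t,u)\|_{L_2}^2\le g(t)(1+\|u\|_H^2),\\
\|A(t,u)\|_{V^*}^{\alpha'}\le(f(t)+C\|u\|_V^\alpha)(1+\|u\|_H^\beta).
\end{gather*}
In Part B, that is (H1*)--(H5*), the constants $\delta_1,\delta_2>0$ are arbitrary and, for some $\theta<\alpha$,
\begin{align*}
|\rho(u)|&\le C(1+\|u\|_H^{\gamma_0})+C\|u\|_V^\theta(1+\|u\|_H^\gamma),\\
|\eta(u)|&\le C(1+\|u\|_H^{2+\beta})+C\|u\|_V^\alpha(1+\|u\|_H^\beta),\\
\|A(t,u)\|_{V^*}^{\alpha'}&\le f(t)(1+\|u\|_H^{2+\beta})+C\|u\|_V^\alpha(1+\|u\|_H^\beta),\\
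\|B(t,u)\|_{L_2}^2&\le g(t)(1+\|u\|_H^2)+C(1+\|u\|_V^\alpha).
\end{align*}
In either case, \eqref{spde} has a unique probabilistically strong solution $u^\eps$ for all small $\eps$, by \cite[Theorem 2.6 and Section 3]{RSZ}. These are the processes studied in \cite{PSZZ}.

\begin{corollary}[Theorems 3.5 and 4.3 of \cite{PSZZ}]\label{cor}
Under the hypotheses of Part A, or those of Part B, both assertions of Theorem \ref{main} hold.
\end{corollary}

\begin{proof}
In both cases there are $C$ and $\ell$ such that
\[
f(t)+|\rho(u)|+|\eta(u)|+\|A(t,u)\|_{V^*}^{\alpha'}+\|B(t,u)\|_{L_2}^2\le C(1+\|u\|_H)^\ell\big(1+f(t)+g(t)+\|u\|_V^\alpha\big).
\]
So (C1)--(C4) hold with $1+f+g$ in place of $f$, with $K(r)=C(1+r)^\ell$, and with $\delta=\min\{\delta_1,\delta_2/2\}$.
\end{proof}

\subsection{Controlled equations}

We use It\^o's formula in the following form \cite[Chapter 2, Theorem 3.1]{P}, which is also the form used in \cite{PSZZ}. Let $X$ be adapted with paths in $\XX$, and let $dX_t=(a_t+b_t)\,dt+\sigma_t\,dW_t$. Here $a$, $b$ and $\sigma$ are progressively measurable, with paths in $L^{\alpha'}([0,T],V^*)$, $L^1([0,T],H)$ and $L^2([0,T],L_2(U,H))$ respectively. Then
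\begin{equation}\label{ito}
d\|X_t\|_H^2=\big(2\langle a_t+b_t,X_t\rangle+\|\sigma_t\|_{L_2}^2\big)\,dt+2(X_t,\sigma_t\,dW_t).
\end{equation}
By (C4), this applies to solutions of \eqref{controlled} and to their differences.

Young's inequality turns (C2) and (C3) into
\begin{align}
2\langle F_h(t,u)-F_h(t,v),u-v\rangle&\le\big[m(t,u)+m(t,v)+\delta^{-1}\|h(t)\|_U^2\big]\|u-v\|_H^2,\label{mono}\\
2\langle F_h(t,u),u\rangle+\delta\|B(t,u)\|_{L_2}^2+c\|u\|_V^\alpha&\le\big[f(t)+\delta^{-1}\|h(t)\|_U^2\big](1+\|u\|_H^2).\label{coer}
\end{align}

\begin{proposition}\label{basic}
For all $N,R>0$ there is a constant $C_{N,R}$ with the following property. Let $0<\kappa\le\sqrt\delta$. On any filtered probability space, let $X$ and $X'$ solve \eqref{controlled} with the same Wiener process, the same predictable control with paths in $S_N$, and intensities $\eps,\eps'\in[0,\kappa]$. Then, with probability at least $1-3/R$,
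\[
\mathcal N(X)+\mathcal N(X')\le C_{N,R}\qquad\text{and}\qquad\sup_{t\le T}\|X_t-X'_t\|_H\le C_{N,R}\,\kappa .
\]
\end{proposition}

\begin{proof}
Let $Z>0$ be a real It\^o process with deterministic $Z_0$. Suppose that its drift is at most $\psi_tZ_t$, where $\psi\ge0$ is progressively measurable with integrable paths. Then $Z_t\exp(-\int_0^t\psi_s\,ds)$ is a positive local supermartingale, hence a supermartingale. By the maximal inequality,
\begin{equation}\label{max}
\sup_{t\le T}Z_t\le R\,Z_0\exp\Big(\int_0^T\psi_t\,dt\Big)\qquad\text{outside an event of probability at most }1/R.
\end{equation}

First take $Z_t=1+\|X_t\|_H^2+c\int_0^t\|X_s\|_V^\alpha\,ds$. By \eqref{ito}, \eqref{coer} and $\eps^2\le\delta$, we may choose $\psi_t=f(t)+\delta^{-1}\|h(t)\|_U^2$, whose integral is at most $\|f\|_{L^1}+N/\delta$. Doing the same for $X'$, we obtain the first bound outside an event of probability at most $2/R$.

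Next take $Z_t=\kappa^2+\|X_t-X'_t\|_H^2$. By (C4),
\[
\|\eps B(t,X_t)-\eps'B(t,X'_t)\|_{L_2}^2\le2\kappa^2[m(t,X_t)+m(t,X'_t)].
\]
So by \eqref{ito} and \eqref{mono} we may choose $\psi_t=2m(t,X_t)+2m(t,X'_t)+\delta^{-1}\|h(t)\|_U^2$. Where the first bound holds, $\int_0^T\psi_t\,dt$ is at most a constant depending on $N$ and $R$. Since $Z_0=\kappa^2$, the second bound follows from \eqref{max}.
\end{proof}

By Girsanov's theorem, for every $h\in\mathcal A_N$,
\begin{equation}\label{girs}
\text{under $P^{\eps,h}$, the process $u^\eps$ solves \eqref{controlled} with $W^{\eps,h}$ in place of $W$.}
\end{equation}

\subsection{Skeleton equations}

We prove Theorem \ref{main}(i). Fix $h\in S_N$. For uniqueness, apply Proposition \ref{basic} to two solutions of \eqref{skeleton}, with $\eps=\eps'=0$ and $R=4$, and let $\kappa\to0$. The same argument gives uniqueness on every interval $[0,t]$. Existence takes two steps.

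\medskip\noindent\emph{Step 1: the zero-noise limit.}
Write $u^\eps=\mathcal G^\eps(W)$ with $\mathcal G^\eps$ measurable, and put $X^\eps=\mathcal G^\eps(W+\eps^{-1}\int_0^\cdot h(t)\,dt)$. As $h$ is deterministic, $X^\eps$ is adapted, and $(X^\eps,W)$ has under $P$ the law that $(u^\eps,W^{\eps,h})$ has under $P^{\eps,h}$. By \eqref{girs}, all the $X^\eps$ solve \eqref{controlled} under $P$ with the same Wiener process $W$.

By Proposition \ref{basic}, as $\eps\to0$ the family $X^\eps$ is Cauchy in probability in $C([0,T],H)$, and $\mathcal N(X^\eps)$ is bounded in probability. By (C4), $\int_0^T\|B(t,X^\eps_t)\|_{L_2}^2\,dt$ is bounded in probability too. Hence the terms containing $\eps$ in \eqref{controlled}, and in formula \eqref{ito} for $X^\eps$, tend to zero in probability, uniformly in time.

Choose $\eps_n\to0$ along which $X^{\eps_n}$ and these terms converge almost surely. By Fatou's lemma, with probability at least $1/4$ we have $\mathcal N(X^{\eps_n})\le C_{N,4}$ for infinitely many $n$. Fixing one suitable $\omega$ and a subsequence, we obtain deterministic paths $X^n$ with $\sup_n\mathcal N(X^n)<\infty$ that converge in $C([0,T],H)$ to a path $Y$. With $F^n_t=F_h(t,X^n_t)$, they satisfy
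\begin{equation}\label{approx}
\int_0^tF^n_s\,ds\to Y_t-x\ \text{ in $V^*$ for every $t$},\qquad
2\int_0^T\langle F^n_t,X^n_t\rangle\,dt\to\|Y_T\|_H^2-\|x\|_H^2 .
\end{equation}

\medskip\noindent\emph{Step 2: identification of the limit.}
By (C4) and reflexivity, we may pass to a subsequence along which
\[
X^n\to Y,\qquad A(\cdot,X^n)\to\bar A,\qquad B(\cdot,X^n)\to\bar B
\]
weakly in $L^\alpha([0,T],V)$, $L^{\alpha'}([0,T],V^*)$ and $L^2([0,T],L_2(U,H))$ respectively. In particular $Y\in\XX$. Put $\bar F=\bar A+\bar Bh$. Then
\[
\int_0^T\langle F^n_t,w_t\rangle\,dt\to\int_0^T\langle\bar F_t,w_t\rangle\,dt\qquad\text{for all }w\in L^\alpha([0,T],V)\cap L^\infty([0,T],H).
\]
So the first part of \eqref{approx} gives $Y_t=x+\int_0^t\bar F_s\,ds$. The second part, together with \eqref{ito} for $Y$, gives
\[
\int_0^T\langle F^n_t,X^n_t\rangle\,dt\to\int_0^T\langle\bar F_t,Y_t\rangle\,dt .
\]

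It remains to show that $\bar F=F_h(\cdot,Y)$. Let $v:[0,T]\to V$ be bounded and measurable, let $\lambda\in(0,1]$, and put $w=Y-\lambda v$. By \eqref{mono},
\[
\int_0^T\langle F^n_t-F_h(t,w_t),X^n_t-w_t\rangle\,dt\le C_v\sup_{t\le T}\|X^n_t-w_t\|_H^2,
\]
with $C_v$ independent of $n$ and $\lambda$. Let $n\to\infty$, using the two limits above and the convergence of $X^n$, which is weak in $L^\alpha([0,T],V)$ and uniform in $H$. After division by $\lambda$ we get
\[
\int_0^T\langle\bar F_t-F_h(t,Y_t-\lambda v_t),v_t\rangle\,dt\le C_v\,\lambda\sup_{t\le T}\|v_t\|_H^2 .
\]
Now let $\lambda\to0$. For a.e.\ $t$, (C2) and (C4) give $\|B(t,Y_t-\lambda v_t)-B(t,Y_t)\|_{L_2}^2=O(\lambda)$. Together with (C1), this shows that the integrand converges to $\langle\bar F_t-F_h(t,Y_t),v_t\rangle$. By (C4) it is dominated by
\[
C_v\big(1+\|\bar F_t\|_{V^*}+f(t)+\|Y_t\|_V^\alpha+\|h(t)\|_U^2\big),
\]
which is integrable. Hence $\int_0^T\langle\bar F_t-F_h(t,Y_t),v_t\rangle\,dt\le0$ for every $v$. So $\bar F=F_h(\cdot,Y)$ almost everywhere, and $Y$ solves \eqref{skeleton}. \qed

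\subsection{The proof of the main result}

We prove Theorem \ref{main}(ii). Take $\mathcal E=C([0,T],H)$ and $d(y,y')=1\wedge\sup_t\|y_t-y'_t\|_H$. Let $h\in\mathcal A_N$, and suppose that the process $Y^h$ is adapted. It then solves \eqref{controlled} with intensity $0$. In view of \eqref{girs}, Proposition \ref{basic} applies under $P^{\eps,h}$ to $X=u^\eps$ and $X'=Y^h$, with $\kappa=\eps$. It gives
\begin{equation}\label{final}
\Delta(\eps,h)\le C_{N,R}\,\eps+3/R\qquad\text{for all $R>0$ and all small $\eps$.}
\end{equation}

If $h\in S_N$, then $Y^h$ is deterministic, so \eqref{final} holds. By Lemma \ref{auto}, $h\mapsto Y^h$ is therefore continuous from $\UU$ to $\mathcal E$.

Uniqueness on $[0,t]$ shows that $Y^h_t=Y_t^{h\one_{[0,t]}}$. For $h\in\mathcal A_N$, the $\UU$-valued variable $h\one_{[0,t]}$ is $\mathcal F_t$-measurable, so $Y^h$ is adapted. Thus \eqref{final} holds for all $h\in\mathcal A_N$. Letting $\eps\to0$ and then $R\to\infty$ gives \eqref{cond}, and Theorem \ref{criterion} yields the LDP. \qed

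\section{Applications}

Corollary \ref{cor} covers every model that \cite[Section 5]{PSZZ} treats through its two main theorems. Compactness of $V\subseteq H$, the $H$-continuity of $B$ and the restriction $\theta<\alpha$ entered our argument only through the existence of $u^\eps$. They can be dropped whenever solutions are available from another source. We illustrate the hypotheses with one model from \cite{PSZZ}.

\begin{example}[$p$-Laplace equation with gradient-dependent noise]
Let $\mathcal D\subseteq\mathbb R^n$ be a bounded smooth domain, and let $p\ge2$. Take $H=L^2(\mathcal D)$, $U=\mathbb R$, $V=W_0^{1,p}(\mathcal D)$ with $\|u\|_V=\|\nabla u\|_{L^p}$, and
\[
A(u)=\nabla\cdot(|\nabla u|^{p-2}\nabla u),\qquad B(u)=|\nabla u|^{p/2}.
\]
Then $A$ is hemicontinuous, and
\[
\|A(u)\|_{V^*}^{p/(p-1)}\le\|u\|_V^p=-\langle A(u),u\rangle=\|B(u)\|_{L_2}^2 .
\]
For $y,z\in\mathbb R^n$, apply the Cauchy--Schwarz inequality to $\int_{|z|}^{|y|}r^{p/2-1}\,dr$ and then to $y\cdot z$. This gives
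\[
\frac{4(p-1)}{p^2}\big(|y|^{p/2}-|z|^{p/2}\big)^2\le\big(|y|^{p-1}-|z|^{p-1}\big)(|y|-|z|)\le\big(|y|^{p-2}y-|z|^{p-2}z\big)\cdot(y-z).
\]
So the hypotheses of Part B hold with $\alpha=p$, $\delta_1=8(p-1)/p^2$, $\delta_2=c=1$ and $f=g=\rho=\eta=0$. The LDP on $C([0,T],L^2(\mathcal D))$ follows.
\end{example}

\begin{thebibliography}{99}

\bibitem{BoD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.

\bibitem{BD} A. Budhiraja and P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, \emph{Probab. Math. Statist.} 20 (2000), 39--61.

\bibitem{CD} Y. Chen and J. Du, Weak martingale solutions and large deviations for a variable-density anisotropic Cahn--Hilliard--Navier--Stokes system, arXiv:2612.01511.

\bibitem{CM} I. Chueshov and A. Millet, Stochastic 2D hydrodynamical type systems: well posedness and large deviations, \emph{Appl. Math. Optim.} 61 (2010), 379--420.

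\bibitem{F} H. F\"ollmer, Time reversal on Wiener space, in \emph{Stochastic Processes: Mathematics and Physics}, Lecture Notes in Math. 1158, Springer, 1986, 119--129.

\bibitem{K} N. V. Krylov, A simple proof of the existence of a solution of It\^o's equation with monotone coefficients, \emph{Theory Probab. Appl.} 35 (1990), 583--587.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{KM} A. Kumar and M. T. Mohan, Large deviation principle for a class of stochastic partial differential equations with fully local monotone coefficients perturbed by L\'evy noise, arXiv:2212.05257.

\bibitem{Led} M. Ledoux, A note on large deviations for Wiener chaos, in \emph{S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in Math. 1426, Springer, 1990, 1--14.

\bibitem{Le} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899.

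\bibitem{L} W. Liu, Large deviations for stochastic evolution equations with small multiplicative noise, \emph{Appl. Math. Optim.} 61 (2010), 27--56.

\bibitem{LR} W. Liu and M. R\"ockner, SPDE in Hilbert space with locally monotone coefficients, \emph{J. Funct. Anal.} 259 (2010), 2902--2922.

\bibitem{MSZ} A. Matoussi, W. Sabbagh and T. Zhang, Large deviation principles of obstacle problems for quasilinear stochastic PDEs, \emph{Appl. Math. Optim.} 83 (2021), 849--879.

\bibitem{M} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{PSZZ} T. Pan, S. Shang, J. Zhai and T. Zhang, Large deviations of fully local monotone stochastic partial differential equations driven by gradient-dependent noise, arXiv:2212.10282.

\bibitem{P} E. Pardoux, \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}, Th\`ese, Universit\'e Paris-Sud, 1975.

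\bibitem{RZ} J. Ren and X. Zhang, Freidlin--Wentzell's large deviations for stochastic evolution equations, \emph{J. Funct. Anal.} 254 (2008), 3148--3172.

\bibitem{RSZ} M. R\"ockner, S. Shang and T. Zhang, Well-posedness of stochastic partial differential equations with fully local monotone coefficients, \emph{Math. Ann.} 390 (2024), 3419--3469; arXiv:2206.01107.

\bibitem{TV} E. Theewis and M. Veraar, Large deviations for stochastic evolution equations in the critical variational setting, arXiv:2402.16622.

\bibitem{WZZ} W. Wu, J. Zhai and J. Zhu, Large deviations for locally monotone stochastic partial differential equations driven by L\'evy noise, arXiv:2401.11385.

\end{thebibliography}

\end{document}
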